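\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm,bbm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Metastability for the Potts Model]{A Short Proof of Metastability for the Three-state Potts Model with Asymmetrical External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn showed that, in the three-state Potts model on a torus with three distinct external fields, every non-monochromatic configuration is less stable than both metastable states. We replace the case analysis behind this theorem by one inequality, which compares the two ways of copying a row onto an adjacent row. It bounds the stability level of every non-monochromatic configuration by $4$, for any number of spins and any distinct fields.

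We also give short proofs of the other main results of Ahn's paper: the energy barriers and gates, the asymptotics of the transition times, the Eyring--Kramers law, the model reduction, and the effect of a rare visit to the deeper metastable valley on the mean transition time. The only outside input is the basic potential theory of finite reversible Markov chains.
\end{abstract}

\maketitle

\section{Introduction}

A spin system at low temperature can stay near a local minimum of its energy for an exponentially long time before it finds the ground state. The general theory of this metastable behavior is presented in \cite{BdH,OV}. To apply it to a given model, one must compute the barriers around the presumed metastable states, and show that there is no other valley of comparable depth. The second task concerns all configurations, and it is usually done by classifying the local minima.

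We consider the Potts model on a two-dimensional torus with spins $1,2,3$ and external fields $h_1<h_2<h_3$. Its monochromatic configurations are denoted by $\m1,\m2,\m3$, the last being the ground state. The stability level $\mc V_\sigma$ is the barrier that separates $\sigma$ from the configurations of lower energy. The central theorem of Ahn \cite[Theorem 2.3]{Ahn} is that
\begin{equation}\label{eq:intro}
 \mc V_\sigma<\mc V_{\m1}<\mc V_{\m2}\qquad\text{for all }\sigma\ne\m1,\m2,\m3 .
\end{equation}
Our purpose is to give a simple proof of \eqref{eq:intro}, with the stronger bound $\mc V_\sigma\le4$. We then prove the results on the dynamics that rest on it:
\begin{itemize}[leftmargin=*]
\item the asymptotics of the time to reach $\m3$ from $\m1$ and from $\m2$,
\item the Eyring--Kramers law from $\m2$, and its failure from $\m1$ when $2h_2>h_1+h_3$,
\item the Markov chain model reduction on both time scales.
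\end{itemize}
No result of \cite{Ahn} and no result on the Ising model is assumed.

\paragraph{Mathematical Obstacles}
The proof of \eqref{eq:intro} in \cite{Ahn} first reduces to rectangular clusters of spin $3$. It then examines how the other two spins can be arranged around such a cluster, and ends with a windmill pattern that needs its own argument. The number of such patterns is the stated reason for the restriction to three spins there.

We do not look at clusters. Take any two adjacent rows, and copy the first onto the second, site by site. In a second experiment, copy the second onto the first. The \emph{sum} of the two energy changes is at most $4$ at every stage, and at most $0$ at the end. Hence, if $\mc V_\sigma>4$, both copies can be completed at no net cost. Repeating this with rows and then with columns spreads any chosen spin of $\sigma$ over the torus at no net cost. Since the monochromatic configurations have different energies, $\sigma$ contains only one spin. This argument, given in Subsection~\ref{sec:stab}, can be read independently of the other proofs.

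A second obstacle is to control the probability of visiting $\m2$ on the way from $\m1$ to $\m3$. We get both the upper and the lower bound from one estimate near a rectangular droplet, Lemma~\ref{lem:rect}, without cycle decompositions or tubes of typical paths.

\paragraph{Relevant Works}
The closest precedent for the copying argument is \cite[Lemma 3.7]{Ahn}. It compares growing and shrinking one side of a rectangle, for a particular pattern of surrounding spins. Using entire rows makes the pattern irrelevant. Averaging over two competitors also recalls the reflection argument for ground states \cite{FILS,Giu}, and paths that advance one line at a time are used at zero field in \cite{NZ}. Stability levels in other Potts models are studied in \cite{BGK,BGN1,BGN2} through the geometry of local minima.

Several tools in the remaining proofs are borrowed. The critical droplet and the reference path go back to Neves and Schonmann \cite{NS}, and the computation of the prefactor to Bovier and Manzo \cite{BM}. Inequality \eqref{eq:proj} is a form of the projection of Bet, Gallo and Kim \cite{BGK}, and the closure of a droplet is that of bootstrap percolation \cite{AL}. Lemma~\ref{lem:rect} takes the place of \cite[Lemma 3.8]{Ahn}. The idea of following the Ising path between $\m1$ and $\m2$ in Subsection~\ref{sec:time} is from \cite{Ahn}, after Landim and Lemire \cite{LL}.

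\paragraph{Outline}
Section~\ref{sec:model} contains the definitions and statements. Section~\ref{sec:path} proves the results on the energy landscape, including \eqref{eq:intro}. Section~\ref{sec:pot} proves the results on the dynamics. Two elementary computations are left to the appendix.

\section{Model Description and Main Results}\label{sec:model}

Let $\Lambda=\ZZ_K\times\ZZ_L$ be the torus with $K$ columns and $L$ rows, and let $\XX=\{1,2,3\}^\Lambda$. Fix $0<h_1<h_2<h_3<1$ and write $h_{ij}=h_j-h_i$. Up to an additive constant, the Hamiltonian of \cite{Ahn} is
\begin{equation}\label{eq:H}
 H(\sigma)=\sum_{\{x,y\}}\one_{\{\sigma(x)\ne\sigma(y)\}}-\sum_{x\in\Lambda}h_{\sigma(x)},
\end{equation}
where the first sum runs over nearest-neighbor edges.

\smallskip\noindent
\textbf{Assumption A}. $K,L>\max(3/h_{12},\,3/h_{23})$.

\smallskip\noindent
\textbf{Assumption B}. $2/h_{ij}\notin\ZZ$ for $i<j$.

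\smallskip\noindent
Assumption A is the same as in \cite{Ahn}, and Assumption B is weaker than its counterpart there.

Write $\sigma\sim\eta$ if $\sigma$ and $\eta$ differ at exactly one site. The Markov chain $X(t)$ jumps from $\sigma$ to each $\eta\sim\sigma$ at rate $e^{-\beta[H(\eta)-H(\sigma)]_+}$. We write $\PP_\sigma$ and $\EE_\sigma$ for its law and expectation from $\sigma$, and $\tau_B$ for the hitting time of $B$. All limits are taken as $\beta\to\infty$, and $c,C$ denote positive constants independent of $\beta$.

A \emph{path} is a finite sequence of configurations in which consecutive terms are adjacent or equal. Its \emph{height} is the maximum of $H$ along it. Let $\Phi(\sigma,B)$ be the least height of a path from $\sigma$ to $B$; paths attaining it are \emph{optimal}. The \emph{energy barrier} and the \emph{stability level} are
\[
 \Gamma(\sigma,B)=\Phi(\sigma,B)-H(\sigma),\qquad
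 \mc V_\sigma=\Gamma\big(\sigma,\{\eta:H(\eta)<H(\sigma)\}\big),
\]
with $\Phi(\sigma,\emptyset)=\infty$. A \emph{gate} for $\sigma\to B$ is a set of highest points of optimal paths that meets every optimal path. Finally, for $i<j$ put
\[
 f(h)=4\ell-h\big(\ell(\ell-1)+1\big)\ \text{ with }\ell=\lceil 2/h\rceil,\qquad
 \ell_{ij}=\lceil2/h_{ij}\rceil,
\]
\[
 \Gamma^\star_{ij}=f(h_{ij}),\qquad \Phi^\star_{ij}=H(\m i)+\Gamma^\star_{ij}.
\]
Appendix~\ref{app} checks that $f$ is strictly decreasing and that
\begin{equation}\label{eq:basic}
 5<\Gamma^\star_{13}<\min(\Gamma^\star_{12},\Gamma^\star_{23}),\qquad 3\le\ell_{ij}\le\min(K,L)-2 .
\end{equation}

\subsection{Results on energy landscape}
Our main theorem contains Theorems 2.1--2.3 of \cite{Ahn}.

\begin{theorem}[Energy barriers and stability levels]\label{thm:main}\leavevmode
\begin{enumerate}[(a),leftmargin=*]
\item $\mc V_{\m1}=\Gamma(\m1,\m3)=\Gamma(\m1,\m2)=\Gamma^\star_{13}$ and $\mc V_{\m2}=\Gamma(\m2,\m3)=\Gamma^\star_{23}$.
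\item Every non-monochromatic $\sigma$ satisfies $\mc V_\sigma\le4$. This holds for the Hamiltonian \eqref{eq:H} with any number of spins, any distinct real fields, and any $K,L\ge3$.
\end{enumerate}
In particular, by \eqref{eq:basic}, $\mc V_\sigma<\mc V_{\m1}<\mc V_{\m2}$ for all $\sigma\neq\m1,\m2,\m3$.
\end{theorem}

A \emph{protuberance} of a rectangle is a site outside it and adjacent to it. Let $i\in\{1,2\}$ and $\ell=\ell_{i3}$. The set $\mc G_i$ consists of the configurations with spin $3$ on an $(\ell-1)\times\ell$ or $\ell\times(\ell-1)$ rectangle and on one protuberance of a longer side, and spin $i$ elsewhere. If the torus has length exactly $\ell+2$ in the direction of the longer sides, we also allow the protuberance to lie on a shorter side. We call this the \emph{tight case}. It can occur only for $i=2$ and $\min(K,L)\in\{7,8\}$; see Appendix~\ref{app}.

\begin{theorem}[Minimal gates]\label{thm:gate}
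The set $\mc G_1$ is the unique minimal gate for $\m1\to\m3$, $\m1\to\m2$ and $\m1\to\{\m2,\m3\}$. The set $\mc G_2$ is the unique minimal gate for $\m2\to\m3$ and $\m2\to\{\m1,\m3\}$.
\end{theorem}

\subsection{Large deviation-type results}
For $\eta\in\mc G_i$, let $n(\eta)$ be the number of sites outside the droplet of spin $3$ that have two neighbors in it. Define
\[
 \kappa_i^{-1}=\sum_{\eta\in\mc G_i}\frac{n(\eta)}{n(\eta)+1},\qquad \theta_i=\kappa_ie^{\beta\Gamma^\star_{i3}}.
\]
Outside the tight case, each of the $2KL$ rectangles has $4$ protuberances with $n=1$ and $2\ell_{i3}-4$ with $n=2$, so
\begin{equation}\label{eq:kappa}
 \kappa_i=\frac{3}{4(2\ell_{i3}-1)KL}.
\end{equation}

\begin{theorem}[Transition times]\label{thm:LDP}
We have $\PP_{\m1}[\tau_{\m2}<\tau_{\m3}]\to0$. For $i=1,2$, the law of $\tau_{\m3}/\theta_i$ under $\PP_{\m i}$ converges to the exponential law of mean one. In particular, for every $\varepsilon>0$,
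\[
 \PP_{\m i}\big[e^{\beta(\Gamma^\star_{i3}-\varepsilon)}<\tau_{\m3}<e^{\beta(\Gamma^\star_{i3}+\varepsilon)}\big]\to1 .
\]
\end{theorem}

\subsection{Eyring--Kramers law}
From $\m2$, the mean transition time has the same order as the typical one.

\begin{theorem}[Eyring--Kramers law]\label{thm:EK}
We have $\EE_{\m2}[\tau_{\m3}]=(1+o(1))\,\kappa_2e^{\beta\Gamma^\star_{23}}$.
\end{theorem}

Thus $\beta^{-1}\log\EE_{\m2}[\tau_{\m3}]\to\Gamma^\star_{23}$, and $\tau_{\m3}/\EE_{\m2}[\tau_{\m3}]$ is asymptotically exponential under $\PP_{\m2}$. From $\m1$, the mean can be much larger than the typical time.

\begin{theorem}\label{thm:inf}
If $2h_2>h_1+h_3$, that is, if $\Gamma^\star_{12}<\Gamma^\star_{23}$, then
\[
 e^{-\beta\Gamma^\star_{13}}\,\EE_{\m1}[\tau_{\m3}]\ge c\,e^{\beta(\Gamma^\star_{23}-\Gamma^\star_{12})}\to\infty .
\]
\end{theorem}

\subsection{Markov chain model reduction}
Let $\mc M_1=\{\m1,\m2,\m3\}$ and $\mc M_2=\{\m2,\m3\}$. The \emph{trace} of $X$ on $\mc M_i$ is obtained by deleting the time spent outside $\mc M_i$. The following is a model reduction in the sense of \cite{BL}.

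\begin{theorem}[Markov chain model reduction]\label{thm:MCMR}
Let $i\in\{1,2\}$. The trace on $\mc M_i$, speeded up by $\theta_i$, converges to the chain whose only nonzero rate is $r(\m i,\m3)=1$. For all $\xi\in\XX$ and $t>0$,
\[
 \EE_\xi\Big[\int_0^t\one_{\{X(s\theta_i)\notin\mc M_i\}}\,ds\Big]\to0 .
\]
\end{theorem}

\begin{remark}
These statements correct those of \cite{Ahn} in three details. The prefactor is printed there with $|\XX|$ in place of $KL$. The critical rectangle is printed as $(\ell+1)\times\ell$, although the computation of the prefactor uses $\ell\times(\ell-1)$. Finally, the tight case is not distinguished there. It does occur under Assumption A, for example when $K=L=7$ and $h_{12},h_{23}\in(3/7,1/2)$, and then $\kappa_2$ is smaller than \eqref{eq:kappa}.
\end{remark}

\section{Pathwise Approaches and Proofs}\label{sec:path}

\subsection{Notations and preliminaries}\label{sec:ref}
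Fix spins $i<j$ and write $h=h_{ij}$, $\ell=\ell_{ij}$. We identify a set $A\subseteq\Lambda$ with the configuration that has spin $j$ on $A$ and spin $i$ elsewhere. Its energy is $H(\m i)+E(A)$, where
\[
 E(A)=|\partial A|-h|A|
\]
and $\partial A$ is the set of edges leaving $A$. A \emph{line} is a row or a column. A \emph{rectangle} is a product of two arcs, either of which may be the whole circle.

Call $A$ \emph{closed} if every site outside $A$ has at most one neighbor in $A$. An $a\times b$ rectangle is closed exactly when $a\ne K-1$ and $b\ne L-1$. Adding a site with at least two neighbors in $A$ lowers $E$. Hence a downhill path leads from $A$ to its \emph{closure}, the smallest closed set containing it. The closure of a closed rectangle with a protuberance is again a rectangle. It is obtained by completing the new layer, and also the next layer if only one remains in that direction.

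To \emph{grow} an $a\times b$ rectangle, add the sites along one side in consecutive order. The first addition raises $E$ by at most $2-h$ and the others lower it. So $E$ never exceeds
\[
 g(a,b):=2(a+b)-hab+2-h=2-h+\frac4h+h\Big(\frac2h-a\Big)\Big(b-\frac2h\Big).
\]
Since $\ell-1<2/h<\ell$ and $g(\ell-1,\ell)=f(h)$, the last expression gives
\begin{align}
 g(a,b)&\ge f(h)&&\text{if }a<\ell\le b,\text{ with equality only at }(\ell-1,\ell),\label{eq:g1}\\
 g(a,b)&<f(h)&&\text{if }a,b<\ell\ \text{ or }\ a,b\ge\ell.\label{eq:g2}
\end{align}
The \emph{reference path} from $\m i$ to $\m j$ grows a single site through the sizes $1\times2$, $2\times2$, $2\times3,\dots,\ell\times\ell$, then to $K\times\ell$, and then to $K\times L$. By \eqref{eq:g2}, its only highest point is an $(\ell-1)\times\ell$ rectangle with a protuberance, which has energy $\Phi^\star_{ij}$.

Let $\eta$ be a closed rectangle, with sides at least $2$, together with a protuberance. We denote the rectangle by $\eta^-$. The \emph{successors} of $\eta$ are the sets $\eta^+=\eta\cup\{y\}$, where $y\notin\eta$ has two neighbors in $\eta$. Their number $n(\eta)$ is at least $1$. For $\eta\in\mc G_i$ we have
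\begin{equation}\label{eq:sides}
 H(\eta)=\Phi^\star_{i3},\qquad \Phi(\eta^-,\m i)<\Phi^\star_{i3},\qquad \Phi(\eta^+,\m3)<\Phi^\star_{i3}.
\end{equation}
Indeed, from $\eta^-$ follow a reference path backwards. From $\eta^+$ descend to the closure, an $\ell\times\ell$ square, and follow a reference path forwards. For the extra droplets of the tight case, say with $K=\ell+2$, the closure is instead a $K\times(\ell-1)$ band. Growing it keeps $E\le2K-hK(\ell-1)+2-h<f(h)$, because $\ell<K\le2\ell-1$.

\subsection{Energy landscape}
Fix $i\in\{1,2\}$ and take $j=3$. For $\sigma\in\XX$, let $A(\sigma)=\{x:\sigma(x)>i\}$. Every edge of $\partial A(\sigma)$ joins different spins. Comparing the field terms site by site, we get
\begin{equation}\label{eq:proj}
 H(\sigma)\ge H(\m i)+E(A(\sigma)),
\end{equation}
with equality only if $\sigma$ is $3$ on $A(\sigma)$ and $i$ elsewhere. Let $\mc W_i$ be the set of $\sigma$ for which $A(\sigma)$ meets $a$ columns and $b$ rows, where
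\[
 a\le K-2,\qquad b\le L-2,\qquad \min(a,b)<\ell .
\]

\begin{lemma}\label{lem:cut}
We have $H\ge H(\m i)$ on $\mc W_i$. If $\sigma\in\mc W_i$, $\eta\notin\mc W_i$ and $\sigma\sim\eta$, then $\max(H(\sigma),H(\eta))\ge\Phi^\star_{i3}$. The pairs attaining equality are exactly the pairs $(\eta^-,\eta)$ with $\eta\in\mc G_i$.
\end{lemma}

\begin{proof}
A line that meets both a set and its complement contains at least two boundary edges. Let $A=A(\sigma)$ meet $a$ columns and $b$ rows. By symmetry assume $a\le b$, so that $a<\ell$. Then $E(A)\ge2a+b(2-ha)\ge0$, and \eqref{eq:proj} gives the first claim.

The condition defining $\mc W_i$ passes to subsets, so $A'=A(\eta)$ is $A$ with one more site $x$. Let $A'$ meet $a'$ columns and $b'$ rows. It contains no entire line, so
\[
 E(A')\ge2(a'+b')-h(ab+1).
\]
If $b<\ell$, then $\eta\notin\mc W_i$ forces $a'=b'=\ell$, and $E(A')>f(h)$. If $b\ge\ell$, we use $a'+b'\ge a+b+1$ and \eqref{eq:g1} to get $E(A')\ge g(a,b)\ge f(h)$. By \eqref{eq:proj}, $H(\eta)\ge\Phi^\star_{i3}$.

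In case of equality, $A$ is the full product of $\ell-1$ columns and $\ell$ rows, exactly one line through $x$ meets $A$, and every line meeting $A'$ does so in an arc. Some row and some column of $A$ avoid $x$, so $A$ is a rectangle, and then $x$ is a protuberance. Equality in \eqref{eq:proj} and $\eta\notin\mc W_i$ now give $\eta\in\mc G_i$. Also $\sigma(x)=i$, since $\sigma(x)<i$ would give $H(\sigma)>H(\eta)$. Conversely, each $\eta\in\mc G_i$ lies outside $\mc W_i$ and has $\eta^-\in\mc W_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(a) and \ref{thm:gate}]
By Lemma~\ref{lem:cut}, a path from $\m i$ to a configuration of lower energy leaves $\mc W_i$. So its height is at least $\Phi^\star_{i3}$, and it meets $\mc G_i$ if equality holds. By \eqref{eq:sides}, each $\eta\in\mc G_i$ is the only highest point of some path from $\m i$ to $\m3$. Hence $\mc V_{\m i}=\Gamma(\m i,\m3)=\Gamma^\star_{i3}$, and $\mc G_i$ is the unique minimal gate for $\m i\to\m3$.

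In such a path from $\m1$ to $\m3$, replace every spin $1$ by $2$. No energy increases, and the highest one strictly decreases. Thus $\Phi^\star_{23}<\Phi^\star_{13}$. The original path can therefore be continued from $\m3$ to $\m2$ strictly below $\Phi^\star_{13}$, which gives the claims for $\m1\to\m2$ and $\m1\to\{\m2,\m3\}$. Finally $\Phi(\m2,\m1)>\Phi(\m2,\m3)$, so the optimal paths from $\m2$ to $\{\m1,\m3\}$ are those from $\m2$ to $\m3$.
\end{proof}

\subsection{Proof of stability level}\label{sec:stab}
In this subsection the number of spins is arbitrary, the fields are distinct real numbers, and $K,L\ge3$.

Let $x_1,\dots,x_K$ and $y_1,\dots,y_K$ be two adjacent rows, with $x_t$ and $y_t$ in column $t$. For a configuration $\xi$ and $0\le k\le K$, define two partial copies:
\begin{itemize}[leftmargin=*]
\item $\xi'_k$ is obtained from $\xi$ by giving $y_t$ the spin $\xi(x_t)$ for all $t\le k$;
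\item $\xi''_k$ is obtained from $\xi$ by giving $x_t$ the spin $\xi(y_t)$ for all $t\le k$.
\end{itemize}

\begin{lemma}[Copying]\label{lem:copy}
The quantity $H(\xi'_k)+H(\xi''_k)-2H(\xi)$ is at most $4$ for every $k$, and at most $0$ for $k=K$.
\end{lemma}

\begin{proof}
In a column $t\le k$, the spins $(a,b)$ at $(x_t,y_t)$ become $(a,a)$ in one copy and $(b,b)$ in the other. So the field terms cancel.

Neither copy increases the number of disagreements within a column. Indeed, three consecutive spins $(a,b,s)$ become $(a,a,s)$, and $\one_{\{a\ne s\}}\le\one_{\{a\ne b\}}+\one_{\{b\ne s\}}$. The same applies in the other direction.

It remains to consider the horizontal edges $x_tx_{t+1}$ and $y_ty_{t+1}$. If neither column has been treated, nothing changes. If both have, then one copy counts the old contribution of $x_tx_{t+1}$ twice and the other counts that of $y_ty_{t+1}$ twice, so these terms cancel. There are at most two places where a treated column meets an untreated one, and none if $k=K$. At each such place one edge changes in each copy, which contributes at most $2$.
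\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\mc V_\sigma>4$, and let
\[
 \mc C=\{\xi:\Phi(\sigma,\xi)\le H(\sigma)+4\},\qquad \mc F=\{\xi\in\mc C:H(\xi)=H(\sigma)\}.
\]
Every configuration in $\mc C$ has energy at least $H(\sigma)$. So does every neighbor of $\mc C$, since a neighbor of lower energy would belong to $\mc C$.

Let $\xi\in\mc F$, and take any two adjacent rows. We show by induction that $\xi'_k,\xi''_k\in\mc C$ for all $k$, the case $k=0$ being trivial. If this holds for $k-1$, then $\xi'_k$ and $\xi''_k$ lie in $\mc C$ or next to it, so both have energy at least $H(\sigma)$. By Lemma~\ref{lem:copy}, both then have energy at most $H(\sigma)+4$, so they lie in $\mc C$. For $k=K$, the lemma further gives $\xi'_K,\xi''_K\in\mc F$.

Thus $\mc F$ is preserved by copying a row onto an adjacent row, and likewise for columns. Fix a site $x$. Starting from $\sigma\in\mc F$, copy the row of $x$ successively onto all rows, and then the column of $x$ onto all columns. The result is monochromatic with spin $\sigma(x)$, and it lies in $\mc F$. Therefore $H(\sigma)=-KL\,h_{\sigma(x)}$ for every $x$. As the fields are distinct, $\sigma$ is monochromatic.
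\end{proof}

\section{Potential Theory and Proofs}\label{sec:pot}

\subsection{Notations and preliminaries}
The chain is reversible for the weights $\mu(\sigma)=e^{-\beta H(\sigma)}$. The conductance of an edge $\sigma\sim\eta$ is $w(\sigma,\eta)=e^{-\beta\max(H(\sigma),H(\eta))}$. For $\sigma\notin B$, let $\capa(\sigma,B)$ be the effective conductance between $\sigma$ and $B$. We use four standard facts; see \cite[Chapter 7 and Lemma 16.11]{BdH}.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $c\,e^{-\beta\Phi(\sigma,B)}\le\capa(\sigma,B)\le C\,e^{-\beta\Phi(\sigma,B)}$.
\item Indexed by the time spent at $\sigma$, the excursions from $\sigma$ form a Poisson process. Those that visit $B$ occur at rate $\capa(\sigma,B)/\mu(\sigma)$.
\item For $\sigma,\eta\notin B$, the mean time spent at $\eta$ before $\tau_B$, starting from $\sigma$, equals
\[
 \frac{\mu(\eta)\,\PP_\sigma[\tau_\eta<\tau_B]}{\capa(\eta,B)}=\frac{\mu(\eta)\,\PP_\eta[\tau_\sigma<\tau_B]}{\capa(\sigma,B)} .
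\]
\item Let $u(\xi)=\PP_\xi[\tau_\sigma<\tau_B]$, and let $\mc W$ contain $\sigma$ and avoid $B$. Then $\capa(\sigma,B)$ is the sum of $w(\xi,\eta)(u(\xi)-u(\eta))$ over all $\xi\sim\eta$ with $\xi\in\mc W$ and $\eta\notin\mc W$.
\end{enumerate}

\begin{lemma}\label{lem:hit}
Let $\sigma\notin B$.
\begin{enumerate}[(a),leftmargin=*]
\item If $B'$ avoids $B\cup\{\sigma\}$, then $\PP_\sigma[\tau_{B'}<\tau_B]\le Ce^{-\beta(\Phi(\sigma,B')-\Phi(\sigma,B))}$. In particular, with probability $1-o(1)$ the energy does not exceed $\Phi(\sigma,B)$ before $\tau_B$.
\item If $\eta\sim\sigma$, $\eta\notin B$ and $H(\eta)\le\Phi(\sigma,B)$, then $\PP_\sigma[\tau_\eta<\tau_B]\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), the probability in (a) is at most $\capa(\sigma,B')/\capa(\sigma,B)$. Excursions that begin with a jump to $\eta$ occur at rate $w(\sigma,\eta)/\mu(\sigma)$. So the probability in (b) is at least $w(\sigma,\eta)/(w(\sigma,\eta)+\capa(\sigma,B))$. Both claims now follow from (P1).
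\end{proof}

\subsection{Capacity estimation}
Let $\eta$ be a closed rectangle of spin $3$, with sides at least $2$ and one protuberance, in a sea of spin $i$. The moves to $\eta^-$ and to the successors $\eta^+$ lower the energy. Every other move raises it, for the following reasons. A site of the rectangle has at least two neighbors of spin $3$. Giving the protuberance the third spin breaks a bond and lowers its field. A site of the sea has at least two neighbors of spin $i$, and at least three unless it defines a successor. Consequently, if $u$ takes values in $[0,1]$ and is harmonic at $\eta$, then
\begin{equation}\label{eq:harm}
 u(\eta)=\frac{u(\eta^-)+\sum_{\eta^+}u(\eta^+)}{n(\eta)+1}+o(1).
\end{equation}
Put $B_1=\{\m2,\m3\}$ and $B_2=\{\m3\}$. The next proposition contains Theorem~\ref{thm:EK}.

\begin{proposition}\label{prop:exit}
For $i=1,2$, both $\mu(\m i)/\capa(\m i,B_i)$ and $\EE_{\m i}[\tau_{B_i}]$ equal $(1+o(1))\theta_i$. The law of $\tau_{B_i}/\theta_i$ under $\PP_{\m i}$ converges to the exponential law of mean one.
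\end{proposition}

\begin{proof}
Let $u(\xi)=\PP_\xi[\tau_{\m i}<\tau_{B_i}]$ and $\eta\in\mc G_i$. Since $\Phi(\m i,B_i)=\Phi^\star_{i3}$, Lemma~\ref{lem:hit}(a) and \eqref{eq:sides} give $u(\eta^-)\to1$ and $u(\eta^+)\to0$. By \eqref{eq:harm}, $u(\eta)\to1/(n(\eta)+1)$. Applying (P4) to $\mc W_i$ and using Lemma~\ref{lem:cut}, we obtain
\[
 e^{\beta\Phi^\star_{i3}}\capa(\m i,B_i)\to\sum_{\eta\in\mc G_i}\frac{n(\eta)}{n(\eta)+1}=\kappa_i^{-1}.
\]
By (P2), the time spent at $\m i$ before $\tau_{B_i}$ is thus exponential with mean $(1+o(1))\theta_i$.

It remains to show that the time spent elsewhere has mean $o(\theta_i)$. By (P3), we need $\mu(\sigma)u(\sigma)=o(\mu(\m i))$ for $\sigma\notin B_i\cup\{\m i\}$. This is clear if $H(\sigma)>H(\m i)$. Otherwise $\sigma$ is not monochromatic. Repeated use of Theorem~\ref{thm:main}(b) leads from $\sigma$ to a monochromatic configuration of lower energy, so $\Phi(\sigma,B_i)\le H(\sigma)+4<\Phi^\star_{i3}$. It follows that $\Phi(\sigma,\m i)\ge\Phi^\star_{i3}$, and Lemma~\ref{lem:hit}(a) gives
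\[
 \mu(\sigma)u(\sigma)\le Ce^{-\beta(\Phi^\star_{i3}-4)}=C\mu(\m i)\,e^{-\beta(\Gamma^\star_{i3}-4)}=o(\mu(\m i)).\qedhere
\]
\end{proof}

\subsection{Large deviation-type results}
The next lemma says that, near a rectangle, creating the third spin costs more than growing.

\begin{lemma}\label{lem:rect}
Let $\{j,k\}=\{2,3\}$ and $h=h_{1j}$, and assume $h_k-h_j<h$. Let $R\ne\Lambda$ be a closed rectangle of spin $j$ in a sea of spin $1$, with shorter side $m\ge2$. Let $\mc D_R$ consist of the configurations obtained by resetting at most $m-2$ sites of $R$ to spin $1$. If $\eta\notin\mc D_R$ is adjacent to $\mc D_R$, then one of the following holds:
\begin{enumerate}[(i),leftmargin=*]
\item $H(\eta)\ge H(R)+(m-1)h$;
\item $H(\eta)>H(R)+2-h$;
\item $H(\eta)=H(R)+2-h$, and $\eta$ is $R$ with a protuberance.
\end{enumerate}
\end{lemma}

Note that $\mc D_R$ contains no monochromatic configuration. Also, $(m-1)h>2-h$ if $m\ge\ell_{1j}$, and $(m-1)h<2-h$ otherwise.

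\begin{proof}
Resetting $t\le m-1$ sites empties no line of $R$, so it does not shorten the boundary. The resulting energy is at least $H(R)+th$. Let $\eta$ differ from $\sigma\in\mc D_R$ at the site $x$.

If $\eta(x)=1$, then $m-1$ sites have been reset, and (i) holds. If $\eta(x)=j$, then $x\notin R$, so $x$ has at most one neighbor of spin $j$. Hence $H(\eta)\ge H(\sigma)+2-h$, and (ii) or (iii) holds.

Let $\eta(x)=k$. If $x$ has at least two neighbors of spin $j$, then $x\in R$, and changing its spin to $j$ lowers the energy by at least $2-(h_k-h_j)>2-h$. Otherwise, changing its spin to $1$ lowers the energy by at least $3-h_{1k}>2$. In both cases the result is $R$ with at most $m-1$ sites reset. So (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
Let $v(\xi)=\PP_\xi[\tau_{\m2}<\tau_{\m3}]$. By Proposition~\ref{prop:exit}, it suffices to prove $v(\m1)\to0$. All droplets below have spin $3$ in a sea of spin $1$, so the hypothesis of Lemma~\ref{lem:rect} holds.

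\smallskip\noindent\emph{Step 1.} Let $\eta$ be a closed rectangle with sides at least $2$ and one protuberance, and let $R'$ be the closure of $\eta$. We claim that
\begin{equation}\label{eq:half}
 v(\eta)\le\tfrac12v(\eta^-)+v(R')+o(1).
\end{equation}
By \eqref{eq:harm}, it is enough to show that the chain started at a successor $\eta^+$ reaches $R'$ before $\m2$ with probability $1-o(1)$.

Let $\eta^+\subseteq A\subsetneq R'$, where each site of $A$ has at least two neighbors in $A$; the set $\eta^+$ itself has this property. Suppose that the configuration is $3$ on $A$ and $1$ outside $R'$. Any move in $A$ or outside $R'$ raises the energy, so it has rate $o(1)$. Since $A$ is not closed, some $z\in R'\setminus A$ has at least two neighbors in $A$. If the spin at $z$ is not yet $3$, it becomes $3$ at rate $1$. With probability $1-o(1)$, we therefore reach the same situation with $A\cup\{z\}$ in place of $A$. Repeating this until $A=R'$ proves the claim.

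\smallskip\noindent\emph{Step 2.} We show that $v(R)\to0$ for every closed rectangle $R$ with both sides at least $\ell_{13}$, by downward induction on $|R|$. The case $R=\Lambda$ is trivial. Otherwise, by Lemmas~\ref{lem:rect} and \ref{lem:hit}(a), the chain started at $R$ leaves $\mc D_R$ at some $\eta$ of type (iii) with probability $1-o(1)$. Then \eqref{eq:half} and the induction hypothesis give $v(R)\le\frac12v(R)+o(1)$.

\smallskip\noindent\emph{Step 3.} By Lemmas~\ref{lem:cut} and \ref{lem:hit}(a), the chain started at $\m1$ leaves $\mc W_1$ at some $\eta\in\mc G_1$ with probability $1-o(1)$. The closure of $\eta$ is a square of side $\ell_{13}$. Also $v(\eta^-)\le v(\m1)+o(1)$, since $\PP_{\eta^-}[\tau_{\m1}<\tau_{B_1}]\to1$. So \eqref{eq:half} and Step 2 give $v(\m1)\le\frac12v(\m1)+o(1)$.
\end{proof}

\subsection{Markov chain model reduction}

\begin{proof}[Proof of Theorem \ref{thm:MCMR}]
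By (P2), the trace on $\mc M_i$ leaves a state $\xi$ at rate $\capa(\xi,\mc M_i\setminus\{\xi\})/\mu(\xi)$. For $\xi=\m i$ this is $(1+o(1))/\theta_i$ by Proposition~\ref{prop:exit}, and the jump goes to $\m3$ with probability $1-o(1)$ by Theorem~\ref{thm:LDP}. For the other states of $\mc M_i$, (P1) bounds the rate by $Ce^{-\beta(\Phi^\star_{23}-H(\xi))}=o(1/\theta_i)$. So the rescaled rates converge as stated.

Let $\sigma\notin\mc M_i$. Then $\mc V_\sigma<\Gamma^\star_{i3}$ by Theorem~\ref{thm:main}. Choose $\eta$ with $H(\eta)<H(\sigma)$ and $\Gamma(\sigma,\eta)=\mc V_\sigma$. From any starting point, the mean time spent at $\sigma$ before $\tau_\eta$ is at most
\[
 \mu(\sigma)/\capa(\sigma,\eta)\le Ce^{\beta\mc V_\sigma}=o(\theta_i).
\]
As in \cite{Ahn}, stationarity of $\mu$ gives $\PP_\eta[X(s)=\sigma]\le\mu(\sigma)/\mu(\eta)=o(1)$ uniformly in $s$. So the mean time spent at $\sigma$ between $\tau_\eta$ and $t\theta_i$ is also $o(\theta_i)$. Summing over $\sigma$ finishes the proof.
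\end{proof}

\subsection{Computation of transition time}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Write $p(\sigma,\sigma')=\PP_\sigma[\tau_{\sigma'}<\tau_{\m3}]$. The strong Markov property gives $p(\sigma,\sigma'')\ge p(\sigma,\sigma')\,p(\sigma',\sigma'')$. The hypothesis means $h_3-h_2<h_{12}$, so Lemma~\ref{lem:rect} applies with $j=2$ and $h=h_{12}$.

Let $\eta$ be the highest point of the reference path from $\m1$ to $\m2$. Walk along this path from $\eta$ to either end. We claim that every step $\sigma\to\sigma'$ satisfies $H(\sigma')\le\Phi(\sigma,\m3)$. Only uphill steps need checking.
\begin{itemize}[leftmargin=*]
\item Towards $\m2$, an uphill step adds a protuberance to a closed rectangle $R=\sigma$ with shorter side $m\ge\ell_{12}$. Lemma~\ref{lem:rect} gives $\Phi(\sigma,\m3)\ge H(R)+2-h=H(\sigma')$.
\item Towards $\m1$, an uphill step is one of the first $m-1$ removals along a shorter side of a closed rectangle $R$, where $2\le m<\ell_{12}$ is the length of that side. Each of these removals costs $h$, and $\sigma\in\mc D_R$. Lemma~\ref{lem:rect} gives $\Phi(\sigma,\m3)\ge H(R)+(m-1)h\ge H(\sigma')$.
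\end{itemize}
Applying Lemma~\ref{lem:hit}(b) to each step, we get $p(\eta,\m1)\ge c$ and $p(\eta,\m2)\ge c$.

We now count only the time spent at $\m2$, and use (P3) twice:
\begin{align*}
 \EE_{\m1}[\tau_{\m3}]&\ge p(\m1,\eta)\,p(\eta,\m2)\,\frac{\mu(\m2)}{\capa(\m2,\m3)}\\
 &=p(\eta,\m1)\,p(\eta,\m2)\,\frac{\capa(\eta,\m3)}{\capa(\m1,\m3)}\,\frac{\mu(\m2)}{\capa(\m2,\m3)} .
\end{align*}
Since $\Phi^\star_{13}<\Phi^\star_{12}=H(\eta)$, a path through $\m1$ shows that $\Phi(\eta,\m3)=\Phi^\star_{12}$. By (P1), the right-hand side is at least $c\,e^{\beta(\Gamma^\star_{13}-\Gamma^\star_{12})}e^{\beta\Gamma^\star_{23}}$.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Auxiliary function}
Passing from $n$ to $n+1$ changes $4n-h(n(n-1)+1)$ by $4-2hn$. Hence
\[
 f(h)=\max_{n\ge1}\big\{4n-h(n(n-1)+1)\big\}.
\]
So $f$ is strictly decreasing, and $n=2$ gives $f(h)\ge8-3h>5$ for $h<1$. This proves the first half of \eqref{eq:basic}.

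\subsection{Size of the torus}
Let $N=\min(K,L)$ and $\ell=\ell_{ij}$. We have $\ell\ge3$ because $h_{ij}<1$. One of $h_{12},h_{23}$ is at most $h_{13}/2$, so Assumption A gives $N>6/h_{13}$. Thus $N\ge7$ and $N>2/h_{13}+4>\ell_{13}+3$. Assumption A also gives $N>3/h_{ij}>3(\ell-1)/2$. Together with $N\ge7$, this implies $N\ge\ell+2$, with equality possible only for $(N,\ell)=(7,5)$ or $(8,6)$. This proves the second half of \eqref{eq:basic} and the description of the tight case.

\end{document}
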